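\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Brackets of smooth functions]{Brackets of smooth functions: subword complexity along Hardy field and Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

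\begin{abstract}
Rounding a smooth function of polynomial growth and feeding the result to a finitely-valued generalised polynomial produces an infinite word. The simplest examples are the Piatetski-Shapiro words $\ip{n^c}\bmod m$. When the function lies in a Hardy field, Konieczny and M\"ullner proved that the subword complexity of such a word is subexponential.

We show that it is polynomial. For Piatetski-Shapiro words we obtain an explicit exponent $\kappa(c)$. We prove that it is optimal for every $c$ in an explicit union of intervals of asymptotic density one, and for almost every remaining $c$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Piatetski-Shapiro sequence is a sequence $\ip{n^c}$, where $c>1$ is not an integer. Reducing it modulo an integer $m\ge2$ gives an infinite word, such as
\[
 \big(\ip{n^{3/2}}\bmod 2\big)_{n=0}^\infty=010101000110100000001\cdots .
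\]
Short blocks in these words are evenly distributed, but long blocks are severely constrained. The constraint is measured by the subword complexity $p(H)$, the number of different blocks of length $H$. For $1<c<2$, Deshouillers, Drmota, M\"ullner and Spiegelhofer \cite{DDMS} proved that $H^3\ll p(H)\ll H^r$ for every $r>\max\{6,4/(2-c)\}$. Together with Shubin, they later obtained a polynomial upper bound for every $c$ \cite{DDMSS}. To our knowledge, the order of growth of $p(H)$ has not been determined for any $c$.

A second family of words defined by rounding comes from generalised polynomials, which are formed from ordinary polynomials by means of sums, products and integer parts \cite{BL}. Codings of those that take finitely many values are called \emph{bracket words}; they include all periodic words and all Sturmian words. Adamczewski and Konieczny \cite{AK} proved that every bracket word has polynomial subword complexity.

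The two families have a natural common extension: one reads a bracket word at the positions $\ip{f(n)}$, where $f$ is a Hardy field function of polynomial growth, such as $x^c$ or $\log\Gamma(x+1)$. Konieczny and M\"ullner \cite[Thm.~A]{KM} bounded the complexity of the resulting word by $\exp(O(H^\delta))$ with $\delta<1$. This left open whether the polynomial bound, known in both special cases, survives in general. Our first result shows that it does, even if several functions are involved.

\begin{alphatheorem}\label{thm:A}
Let $f_1,\dots,f_k$ be Hardy field functions of polynomial growth, and let $g\colon\RR^k\to\RR$ be a generalised polynomial. Suppose that
\[
 a_n=g\big(\ip{f_1(n)},\dots,\ip{f_k(n)}\big),\qquad n\ge0,
\]
takes finitely many values. Then $p_{\mathbf a}(H)=O(H^C)$ for some $C>0$.
\end{alphatheorem}

The proof is economical enough to give the right exponent for Piatetski-Shapiro words. For a non-integer $c>1$, put $d=\ip c$ and
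\[
 \kappa(c)=\max\left\{\frac{(d+1)(d+2)}{2},\ \frac{(d+2)(d+3)}{2(d+2-c)}\right\}.
\]

\begin{alphatheorem}\label{thm:B}
Let $m\ge2$, and let $p_c$ be the subword complexity of the word $(\ip{n^c}\bmod m)_{n=0}^\infty$.
\begin{enumerate}
\item For every non-integer $c>1$ we have $p_c(H)=O(H^{\kappa(c)})$.
\item For every non-integer $c>1$, the number of subwords of length $H$ which occur infinitely often is $\Theta(H^{(d+1)(d+2)/2})$. In particular,
\[
 p_c(H)=\Theta(H^{\kappa(c)})\qquad\text{whenever}\qquad c-d\le\frac{d-1}{d+1}.
\]
\item For Lebesgue-almost every $c>1$ we have $p_c(H)\gg H^{\kappa(c)}(\log H)^{-2d-6}$.
\end{enumerate}
\end{alphatheorem}

Thus the growth exponent equals $\kappa(c)$ for almost all $c$. For $1<c<2$ it is $6/(3-c)$, which lies strictly between the two exponents of \cite{DDMS}. We stress that when $c-d>(d-1)/(d+1)$, and in particular when $1<c<2$, we prove the matching lower bound only for almost every $c$.

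Our starting point is the method of \cite{AK}. There, all shifts of a generalised polynomial are placed in one family with bounded real parameters, and the members of the family are counted by induction on the formula. The inductive step is a polynomial bound on the number of sequences $\ip{\gamma\cdot v(h)}$, where $v$ is a fixed integer-valued map and $\gamma$ varies. A Hardy field function belongs to such a family only up to a Taylor remainder. In \cite{KM}, the positions at which the remainder changes the integer part are allowed to form an arbitrary sparse set, and this is the source of the subexponential loss. We show instead that a rational polynomial and a bounded number of break points describe these integer parts exactly.

This step combines known tools. The integrality of divided differences is the basis of the determinant method \cite{BP,HS}. The use of Helly's theorem to fit a polynomial through vertical segments appears in \cite{RS}, and the constant sign of a high derivative is already exploited in \cite{KM}. For codings of lines and of ordinary polynomials, counts with the triangular exponents that occur below were obtained in \cite{Mi,KKM}.

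\subsection*{Organisation of the paper}
Sections \ref{sec:def} and \ref{sec:ex} contain terminology and examples. In Section \ref{sec:aux} we describe the integer parts of a function with a small derivative of high order. In Section \ref{sec:comb} we deduce Theorem \ref{thm:A}, along with a variant in which smooth functions may also occur as coefficients. The upper and lower bounds of Theorem \ref{thm:B} are proved in Sections \ref{sec:upper} and \ref{sec:lower} respectively. Section \ref{sec:end} lists two questions.

\section{Definitions and notation}\label{sec:def}

\subsection{Words and generalised polynomials}
We write $\NN_0=\{0,1,\dots\}$ and $[H]=\{0,\dots,H-1\}$. For a finitely-valued sequence $\mathbf a=(a_n)_{n=0}^\infty$, the number of different maps $[H]\ni h\mapsto a_{N+h}$, $N\in\NN_0$, is denoted by $p_{\mathbf a}(H)$. It is non-decreasing in $H$, and a letter-to-letter coding cannot increase it.

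The \emph{generalised polynomials} on $\RR^k$ form the smallest ring of functions which contains the real polynomials and is stable under $g\mapsto\ip g$.

\subsection{Hardy fields}
A \emph{Hardy field} is a field of germs at $+\infty$ of real functions which is stable under differentiation. A \emph{Hardy field function} is a map $f\colon[0,\infty)\to\RR$ whose germ lies in such a field. It has \emph{polynomial growth} if $f(x)=O(x^k)$ as $x\to\infty$ for some $k$. We say that a function has \emph{constant sign} on a set if it is $\ge0$ throughout or $\le0$ throughout. The following fact is standard.

\begin{lemma}\label{lem:hardy}
Let $f$ be a Hardy field function with $f(x)=O(x^k)$, and let $\ell\ge0$. Then for large $x$ the derivative $f^{(\ell)}$ is continuous, has constant sign and is $O(x^{k-\ell})$.
\end{lemma}

\begin{proof}
A non-zero germ in a Hardy field is differentiable and invertible, so it is eventually of one sign. Applying this to $f'$ and $f''$, we see that $|f'|$ is eventually monotone. Hence
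\[
 \tfrac x2|f'(x)|\le\max\big(|f(x)-f(x/2)|,\,|f(2x)-f(x)|\big)=O(x^k),
\]
and we iterate.
\end{proof}

\subsection{Other notation}
We write $\{x\}=x-\ip x$ and $e(x)=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to $\ZZ$. The relations $X\ll Y$ and $X=O(Y)$ are synonymous, and so are $X\asymp Y$ and $X=\Theta(Y)$. Implied constants may depend on fixed data such as $\ell$ and $m$, but never on $H$ or $N$.

Let $\cP_\ell$ be the space of real polynomials of degree less than $\ell$, and let $\cP_\ell(\ZZ)$ consist of those with integer coefficients. Put $\tau_\ell=\ell(\ell+1)/2$. With $d=\ip c$, we then have
\[
 \kappa(c)=\max\{\tau_{d+1},\lambda(c)\},\qquad\text{where}\qquad\lambda(c)=\frac{\tau_{d+2}}{d+2-c}.
\]

\section{Examples}\label{sec:ex}

\begin{example}
By Theorem \ref{thm:A}, a Sturmian word read along a Piatetski-Shapiro sequence has polynomial complexity. So does the binary word
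\[
 a_n=\Big\lfloor 2\Big\{\sqrt2\,\ip{n^{3/2}}\,\big\lfloor\sqrt3\,\ip{\log n!}\big\rfloor\Big\}\Big\rfloor .
\]
\end{example}

\begin{example}
By Theorem \ref{thm:B}, the word $\ip{n^{7/3}}\bmod m$ has complexity $\Theta(H^6)$, and the word $\ip{n^\pi}\bmod m$ has complexity $\Theta(H^{10})$. For $c=3/2$ the upper bound is $O(H^4)$.
\end{example}

\begin{example}
Decay of the derivatives alone gives no bound at all. Let $(b_n)$ be any binary word, and let $\psi$ be a smooth function supported in $(-1/2,1/2)$ with $\psi(0)=1$. All derivatives of
\[
 f(x)=\sum_{n\ge0}(1-2b_n)\,2^{-n-1}\psi(x-n)
\]
decay exponentially, and yet $\ip{f(n)}=-b_n$. The constant sign in Lemma \ref{lem:hardy} must therefore play a role.
\end{example}

\section{Proof of Theorem \ref{thm:A}: auxiliary results}\label{sec:aux}

Throughout this section, $H>\ell\ge1$ are integers and $\phi\colon[0,H]\to\RR$. In the applications, $\phi(x)=f(N+x)$.

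\subsection{Polynomials in a strip}
For $T=\{h_0<\dots<h_\ell\}\subseteq[H]$ and $z\colon T\to\RR$, consider the divided difference
\[
 z[T]=\sum_{i=0}^\ell\frac{z(h_i)}{\prod_{j\ne i}(h_i-h_j)}.
\]
It is the coefficient of $x^\ell$ in the polynomial of degree at most $\ell$ which interpolates $z$. The weight of $z(h_i)$ has sign $(-1)^{\ell-i}$. If $z$ is integer-valued, then $V(T)z[T]\in\ZZ$, where
\[
 V(T)=\prod_{i<j}(h_j-h_i)\le H^{\tau_\ell}.
\]
If $\phi$ is of class $C^\ell$, then $\phi[T]=\phi^{(\ell)}(\xi)/\ell!$ for some $\xi\in[0,H]$.

\begin{definition}
A polynomial $P$ \emph{fits} $\phi$ if
\begin{equation}\label{eq:fit}
 \ip{\phi(h)}\le P(h)\le\ip{\phi(h)}+1\qquad\text{for all }h\in[H].
\end{equation}
\end{definition}

Let $I_T$ be the set of all values $z[T]$ with $\ip\phi\le z\le\ip\phi+1$ on $T$. This is a compact interval containing $\phi[T]$. Its endpoints are attained at integer-valued $z$, so they lie in $V(T)^{-1}\ZZ$.

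\begin{lemma}\label{lem:helly}\leavevmode
\begin{enumerate}
\item Let $\mu\in\RR$. Some polynomial in $\mu x^\ell+\cP_\ell$ fits $\phi$ if and only if $\mu\in I_T$ for all $T\subseteq[H]$ with $|T|=\ell+1$.
\item If $\phi$ is of class $C^\ell$ and $|\phi^{(\ell)}|<\ell!\,H^{-\tau_\ell}$ on $[0,H]$, then some polynomial in $\cP_\ell$ fits $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $h$, the condition in \eqref{eq:fit} defines a convex subset of the $\ell$-dimensional affine space $\mu x^\ell+\cP_\ell$. The subsets indexed by $h\in T$ have a common point precisely when $\mu\in I_T$. Thus (i) is Helly's theorem.

In (ii) we have $|\phi[T]|<1/V(T)$. The left endpoint of $I_T$ is therefore a multiple of $1/V(T)$ which is less than $1/V(T)$, so it is $\le0$. Likewise, the right endpoint is $\ge0$. Now apply (i) with $\mu=0$.
\end{proof}

\subsection{Counting}
The inequalities in \eqref{eq:fit} are not strict, so a fitting polynomial does not determine $\ip\phi$. The next proposition shows that little further information is needed. By the \emph{top coefficient} of $P\in\cP_\ell$ we mean the coefficient of $x^{\ell-1}$.

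\begin{proposition}\label{prop:count}
Let $m\ge1$. Consider all $\phi$ of class $C^\ell$ such that $\phi^{(\ell)}$ has constant sign on $[0,H]$ and some polynomial in $\cP_\ell$ fits $\phi$.
\begin{enumerate}
\item There is a set of $O(H^{\tau_\ell})$ maps $w\colon[H]\to\ZZ$, each bounded by $O(H^{\ell-1})$, such that every such $\phi$ satisfies $\ip\phi=w+mZ$ on $[H]$ for some $w$ in the set and some $Z\in\cP_\ell(\ZZ)$.
\item Let $0<\eps<1$. Then $O(\eps H^{\tau_\ell})$ maps $w$ suffice for those $\phi$ for which the least top coefficient of a fitting polynomial in $\cP_\ell$ lies in $(0,\eps]$.
\end{enumerate}
The implied constants depend only on $\ell$ and $m$.
\end{proposition}

\begin{proof}
The polynomials in $\cP_\ell$ which fit $\phi$ form a non-empty compact polytope. Let $Q$ be a vertex at which the top coefficient is least, and put
\[
 E(Q)=\{h\in[H]: Q(h)\in\ZZ\}.
\]
At a vertex, equality holds in \eqref{eq:fit} for at least $\ell$ values of $h$, so $|E(Q)|\ge\ell$. Subtracting the same element of $m\cP_\ell(\ZZ)$ from $\phi$ and $Q$, we may assume that the coefficients of $Q$ lie in $[0,m)$. In case (ii), this leaves the top coefficient unchanged. We now count the possibilities for $w=\ip\phi$, which is $O(H^{\ell-1})$ by \eqref{eq:fit}.

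If $h\in[H]\setminus E(Q)$, then $w(h)=\ip{Q(h)}$. If $h\in E(Q)$, then $w(h)=Q(h)-\sigma(h)$, where $\sigma(h)=1$ if $\phi(h)<Q(h)$ and $\sigma(h)=0$ otherwise.

We claim that $\sigma$ changes value at most $\ell$ times along $E(Q)$. If not, there are points $h_0<\dots<h_{\ell+1}$ at which $\phi-Q$ is alternately negative and non-negative. The divided differences of $\phi-Q$ on the first $\ell+1$ and on the last $\ell+1$ of these points are then non-zero and of opposite signs. Both are values of $\phi^{(\ell)}/\ell!$, which is a contradiction.

Given $Q$, there are thus $O(|E(Q)|^\ell)=O\big(\binom{|E(Q)|}{\ell}\big)$ choices for $\sigma$. It follows that the number of maps $w$ is at most a constant times the number of pairs $(Q,S)$ with $S\subseteq E(Q)$ and $|S|=\ell$.

There are at most $H^\ell$ sets $S$. Fix one of them. The polynomials in $\cP_\ell$ which are integer-valued on $S$ form a lattice $\Lambda$. By the Vandermonde formula, $\cP_\ell(\ZZ)$ has index $V(S)\le H^{\tau_{\ell-1}}$ in $\Lambda$. Hence there are at most $m^\ell H^{\tau_{\ell-1}}$ choices for $Q$. Since $\ell+\tau_{\ell-1}=\tau_\ell$, this proves (i).

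The top coefficient defines a homomorphism from $\Lambda/m\cP_\ell(\ZZ)$ onto $q^{-1}\ZZ/m\ZZ$ for some integer $q\ge1$. The proportion of elements mapped into $(0,\eps]$ is $\ip{\eps q}/(mq)\le\eps$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:A}: combining the ingredients}\label{sec:comb}

\subsection{Tame sequences}
The following definition isolates the property that passes through the induction of \cite{AK}. It separates large integer parameters, which we never count, from a small amount of remaining data. A similar separation is used in \cite[Sec.~3]{KM}.

\begin{definition}
A sequence $u\colon\NN_0\to\ZZ$ is \emph{tame} if there are constants $J$ and $C$ with the following property. For each $H\ge2$ there is a set $\cV$ of at most $H^C$ maps $v\colon[H]\to\ZZ^J$, with entries bounded by $H^C$, such that for each $N\in\NN_0$ we can find $v\in\cV$ and $A\in\ZZ^J$ with
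\[
 u(N+h)=A\cdot v(h)\qquad\text{for all }h\in[H].
\]
\end{definition}

Finitely many tame sequences can always be represented using the same $\cV$ and, for given $N$, the same $v$: it suffices to concatenate the vectors.

\begin{lemma}\label{lem:bounded}
Let $\mathbf a$ be a finitely-valued real sequence such that $(\ip{Ma_n})_{n=0}^\infty$ is tame for every $M>0$. Then $p_{\mathbf a}(H)=O(H^C)$ for some $C$.
\end{lemma}

\begin{proof}
Choose $M$ so large that $u(n)=\ip{Ma_n}$ determines $a_n$, and pick an integer $q>2\max|u|$. The restriction of $u$ to $N+[H]$ is determined by its reduction modulo $q$, and hence by $v$ and $A\bmod q$. So $p_{\mathbf a}(H)\le q^JH^C$.
\end{proof}

\begin{lemma}\label{lem:ring}
The tame sequences form a ring containing the integer constants. If $u_1,\dots,u_k$ are tame and $\alpha_1,\dots,\alpha_k\in\RR$, then $\ip{\sum_i\alpha_iu_i}$ is tame.
\end{lemma}

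\begin{proof}
Constants and sums are clear. For products, replace $v$ by $v\otimes v$.

For the last assertion, write $\sum_i\alpha_iu_i(N+h)=\beta\cdot v(h)$ with $\beta\in\RR^J$, and split $\beta=B+\gamma$ with $B\in\ZZ^J$ and $\gamma\in[0,1)^J$. Then
\[
 \ip{\beta\cdot v(h)}=B\cdot v(h)+\rho(h),\qquad\text{where }\rho(h)=\ip{\gamma\cdot v(h)}.
\]
We have $|\rho|\le JH^C$. For fixed $v$, the number of possible maps $\rho$ is polynomial in $H$; this is \cite[Prop.~15.2]{AK}. It can also be seen directly. The map $\rho$ is determined by the position of $\gamma$ relative to the hyperplanes $\gamma\cdot v(h)=y$, where $h\in[H]$, $y\in\ZZ$ and $|y|\le JH^C$, and $M$ hyperplanes divide $\RR^J$ into $O(M^J)$ faces. It remains to append $\rho$ to $v$ as a new coordinate.
\end{proof}

\begin{proposition}\label{prop:tame}
If $f$ is a Hardy field function of polynomial growth, then $(\ip{f(n)})_{n=0}^\infty$ is tame.
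\end{proposition}

\begin{proof}
Let $f(x)=O(x^k)$ with $k\in\NN_0$, and put $\ell=k+1$. We may assume that $H>\ell$, since smaller $H$ are handled by restriction. By Lemma \ref{lem:hardy}, there is a constant $C_1$ such that, for $N\ge C_1H^{\tau_\ell}$, the $\ell$-th derivative of $\phi(x)=f(N+x)$ has constant sign and modulus less than $H^{-\tau_\ell}$ on $[0,H]$. By Lemma \ref{lem:helly}(ii) and Proposition \ref{prop:count}(i) with $m=1$,
\[
 \ip{f(N+h)}=w(h)+Z(h),\qquad h\in[H],
\]
where $Z\in\cP_\ell(\ZZ)$ and $w$ belongs to a fixed set of polynomially many, polynomially bounded maps. For the $O(H^{\tau_\ell})$ remaining values of $N$, we take $Z=0$ and $w(h)=\ip{f(N+h)}$, which is polynomially bounded in $H$. In both cases we can use $v(h)=(1,h,\dots,h^{\ell-1},w(h))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:ring}, the real linear span of the tame sequences is a ring which contains the real constants, and the integer part of any of its elements is tame. By Proposition \ref{prop:tame}, it contains each $\ip{f_i}$. It therefore contains $\mathbf a$, and Lemma \ref{lem:bounded} applies.
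\end{proof}

\subsection{Complementary results}
In Theorem \ref{thm:A}, the functions $f_i$ are rounded before they are used. This restriction can be lifted for functions definable in a fixed o-minimal expansion of the real field. By Wilkie's theorem \cite{W}, this covers all functions formed from real constants, arithmetic operations, $\exp$ and $\log$. We use two standard facts \cite{vdD}. The germs of definable functions form a Hardy field. Moreover, a definable family of sets cuts out at most $M^C$ subsets of any set with $M\ge2$ points, where $C$ depends only on the family \cite[Ch.~5]{vdD}.

\begin{theorem}\label{thm:omin}
Consider the smallest ring of sequences which is stable under taking integer parts and contains $(f(n))_{n=0}^\infty$ for every definable $f$ of polynomial growth. Every finitely-valued sequence in this ring has polynomial subword complexity.
\end{theorem}

This applies, for instance, to the word $\big\lfloor 2\{\sqrt n\,\ip{n^{3/2}}\}\{n^\pi\}\big\rfloor$.

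\begin{proof}
The sums $s(n)=\sum_if_i(n)u_i(n)$, with $f_i$ definable, $u_i$ tame and both of polynomial growth, form a ring. We show that $\ip s$ is tame for each such sum. This ring is then stable under integer parts, and Lemma \ref{lem:bounded} finishes the proof.

Suppose that all $f_i(n)$ and $u_i(n)$ are $O(n^k)$, where $k\ge1$ is an integer. If $N\ge H$ and $N$ exceeds a suitable constant, replace each $f_i$ by its Taylor polynomial of degree $2k-1$ at $N$. By Lemma \ref{lem:hardy}, this changes $s(N+h)$ by $O(H^{2k})$ for $h\in[H]$. For all other $N$, we have $s(N+h)=O(H^{2k})$.

The sequences $n$ and $n^ju_i(n)$, $0\le j<2k$, are tame, and we represent them with a common $v\in\cV$. In both cases we obtain $s(N+h)=\beta\cdot v(h)+O(H^{2k})$ for some $\beta\in\RR^J$. Let $B\in\ZZ^J$ be the coordinatewise integer part of $\beta$. Then
\[
 \rho(h)=\ip{s(N+h)}-B\cdot v(h)
\]
satisfies $|\rho|\le H^{C'}$ for a constant $C'$. Write $N+h=A_0\cdot v(h)$ and $u_i(N+h)=A_i\cdot v(h)$, and extend the $f_i$ by zero to $\RR$. For fixed $v$, the map $\rho$ is determined by which of the points $(v(h),y)$, with $h\in[H]$ and integers $|y|\le H^{C'}$, belong to
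\[
 \Big\{(x,y)\in\RR^J\times\RR:\ \sum_if_i(A_0\cdot x)\,(A_i\cdot x)-B\cdot x\ge y\Big\}.
\]
These sets lie in one definable family, with parameters $A_0$, $A_i$ and $B$. Hence there are polynomially many maps $\rho$, and we append $\rho$ to $v$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: the upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:B}(i) and of the upper bound in (ii)]
Let $H>d+2$, and put
\[
 X=H^{\lambda(c)},\qquad\eps=X^{c-d-1}<1.
\]
Then $X^{d+2-c}=H^{\tau_{d+2}}$, and so $\eps H^{\tau_{d+2}}=X$. The positions $N<X$ contribute $O(X)$ subwords.

Let $N\ge X$ and $\phi(x)=(N+x)^c$. Since $0<\binom c{d+1}<1$ and $-1<\binom c{d+2}<0$, on $[0,H]$ we have
\[
 0<\frac{\phi^{(d+1)}}{(d+1)!}<\eps,\qquad -H^{-\tau_{d+2}}<\frac{\phi^{(d+2)}}{(d+2)!}<0.
\]
By Lemma \ref{lem:helly}(ii), some polynomial in $\cP_{d+2}$ fits $\phi$. By Lemma \ref{lem:helly}(i) with $\ell=d+1$, the top coefficients of these polynomials fill the interval
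\[
 [\mu,\mu']=\bigcap_{|T|=d+2}I_T.
\]
Each $I_T$ contains the point $\phi[T]\in(0,\eps)$. Hence $\mu<\eps$ and $\mu'>0$.

If $\mu\le0$, then $0\in[\mu,\mu']$, so a polynomial in $\cP_{d+1}$ fits $\phi$. By Proposition \ref{prop:count}(i) with $\ell=d+1$, such $N$ contribute $O(H^{\tau_{d+1}})$ subwords. If $\mu>0$, we apply Proposition \ref{prop:count}(ii) with $\ell=d+2$, and such $N$ contribute $O(\eps H^{\tau_{d+2}})=O(X)$ subwords. Altogether $p_c(H)\ll X+H^{\tau_{d+1}}$, which is (i).

For fixed $H$ and all sufficiently large $N$, Lemma \ref{lem:helly}(ii) applies with $\ell=d+1$, so we are in the first case. Thus only $O(H^{\tau_{d+1}})$ subwords of length $H$ occur infinitely often.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: the lower bounds}\label{sec:lower}

We first show that a typical subword determines the $j$-th Taylor coefficient modulo $1$ with precision about $H^{-j-1}$, up to a bounded number of choices. We then show that these coefficients take many different values at that precision.

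\subsection{Generic blocks}
Fix $\ell\ge2$ and $m\ge2$. Let $H$ be large and $2\le K\le H/2$. For $0\le i\le\ell$, put
\[
 U_i=\{h\in[H]:\ 2i\le(2\ell+1)h/H<2i+1\}.
\]
These sets have $\gg H$ elements each, and are at distance $\gg H$ from one another.

\begin{definition}
A map $\phi\colon[H]\to\RR$ is \emph{$K$-generic} if
\begin{enumerate}
\item[(a)] for each $0\le i\le\ell$ there is $h_i\in U_i$ with $0<\{(-1)^i\phi(h_i)\}\le K/H$;
\item[(b)] $\big|\sum_{h\in[H]}e(\phi(h))\big|\le H/2$.
\end{enumerate}
\end{definition}

We use Weyl's inequality in the following form (see \cite[Prop.~4.3]{GT}). If
\[
 \Big|\sum_{h\in[H]}e\Big(\sum_{j<\ell}\alpha_jh^j\Big)\Big|\ge H/50,
\]
then there is an integer $1\le q\ll1$ such that $\|q\alpha_j\|\ll H^{-j}$ for $1\le j<\ell$.

\begin{lemma}\label{lem:fibre}
There is a constant $C_0=C_0(\ell,m)\ge1$ such that the following holds for $H\ge C_0$. Let $(\phi_s)_{s\in S}$ be $K$-generic maps for which the word $\ip{\phi_s}\bmod m$ is independent of $s$. Suppose that $|\phi_s-P_s|\le1/H$ on $[H]$, where $P_s=\sum_{j<\ell}\alpha_{s,j}x^j$. Then $S$ can be split into at most $C_0$ classes so that, for $s$ and $t$ in the same class,
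\begin{equation}\label{eq:close}
 \|\alpha_{s,j}-\alpha_{t,j}\|\le C_0KH^{-j-1}\qquad\text{for }0\le j<\ell.
\end{equation}
\end{lemma}

We call two polynomials \emph{close} if their coefficients satisfy \eqref{eq:close}.

\begin{proof}
Divide $[0,m)^\ell$ into equal boxes whose $j$-th side has length $m/\lceil2m\ell H^j\rceil$. Put $s$ and $t$ in the same class if the coefficient vectors of $P_s$ and $P_t$, reduced modulo $m$, lie in the same box.

We first bound the number of classes. The map $\omega=e\big((\ip{\phi_s}+\frac12)/m\big)$ does not depend on $s$. Since $m\ge2$,
\[
 \operatorname{Re}\big(\omega\,e(-\phi_s/m)\big)=\cos\frac{2\pi(\{\phi_s\}-\frac12)}{m}\ge\sin\pi\{\phi_s\}\ge\frac{1-\cos2\pi\phi_s}{2}.
\]
By (b), the right-hand side has average at least $1/4$ on $[H]$. So for large $H$, the average of $\omega\,e(-P_s/m)$ has real part at least $1/5$. Let $s_1,\dots,s_R$ lie in different classes. Summing over them and applying the Cauchy--Schwarz inequality, we get
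\[
 \frac{R^2}{25}\le\sum_{i,i'=1}^R\Big|\frac1H\sum_{h\in[H]}e\Big(\frac{P_{s_i}(h)-P_{s_{i'}}(h)}{m}\Big)\Big|.
\]
For given $i$, Weyl's inequality confines to $O(1)$ boxes those $P_{s_{i'}}$ for which the summand exceeds $1/50$. (The constant coefficient has only $O(1)$ ranges to begin with.) Thus $R^2/25\le R^2/50+O(R)$, and $R=O(1)$.

Now let $s$ and $t$ be in the same class. There is $Z\in\cP_\ell(\ZZ)$ such that the $j$-th coefficient of $D=P_t+mZ-P_s$ has modulus at most $1/(2\ell H^j)$ for each $j$. Then $|D|\le1/2$ on $[H]$, so $|\phi_t+mZ-\phi_s|\le1$ there. The integer parts of $\phi_t+mZ$ and $\phi_s$ therefore differ by at most $1$. As they are congruent modulo $m$, they are equal.

Let $T=\{h_0,\dots,h_\ell\}$ be given by (a) for $\phi_s$. Equality of the integer parts implies
\[
 (-1)^iD(h_i)\ge-(K+2)/H\qquad\text{for }0\le i\le\ell.
\]
On the other hand $D[T]=0$, and the weights in $D[T]$ alternate in sign and have modulus $\asymp H^{-\ell}$. Hence $D(h_i)=O(K/H)$ for every $i$. By Lagrange interpolation at the well-separated points $h_i/H$, all coefficients of $D(Hx)$ are $O(K/H)$. This gives \eqref{eq:close}.
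\end{proof}

\begin{lemma}\label{lem:generic}
Let $\phi\colon[H]\to\RR$ be a random map and let $\Delta\ge0$. Suppose that for all $h,h'\in[H]$ and all integers $0<|k|,|k'|\le H$ we have
\[
 \big|\EE\,e\big(k\phi(h)-k'\phi(h')\big)\big|\le
 \begin{cases}
 \Delta/H^3&\text{if }k\ne k',\\
 \Delta/|k(h-h')|&\text{if }k=k'\text{ and }h\ne h'.
 \end{cases}
\]
Then $\phi$ fails to be $K$-generic with probability $O\big(1/K+\Delta(\log H)^2/H\big)$.
\end{lemma}

\begin{proof}
Let $F$ be Selberg's minorant of degree $H$ for the indicator function of $(0,K/H)$ modulo $1$ (see \cite[Ch.~1]{Mo}). It is a real trigonometric polynomial with
\[
 \widehat F(0)=\frac KH-\frac1{H+1}\ge\frac K{2H},\qquad
 |\widehat F(k)|\le\frac1{H+1}+\min\Big(\frac KH,\frac1{\pi|k|}\Big).
\]
In particular, $|\widehat F(k)|\ll K/H$ and $\sum_k|\widehat F(k)|^2\ll K/H$. Fix $i$ and put
\[
 Y=\sum_{h\in U_i}\Big(F\big((-1)^i\phi(h)\big)-\widehat F(0)\Big).
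\]
If (a) fails for this $i$, then $Y\le-|U_i|\widehat F(0)$, so $|Y|\gg K$.

Expand $\EE\,Y^2$ as a sum over $h,h',k,k'$. The terms with $(h,k)=(h',k')$ contribute $O(K)$. Those with $k\ne k'$ contribute $O(K^2\Delta/H)$, and the rest contribute $O(K^2\Delta(\log H)^2/H)$. Chebyshev's inequality gives the required bound for (a). For (b), apply the same inequality to the estimate $\EE\big|\sum_he(\phi(h))\big|^2\ll H+\Delta H\log H$.
\end{proof}

\subsection{Subwords which occur infinitely often}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:B}(ii)]
Take $\ell=d+1$, and let the coefficients of $P\in\cP_\ell$ be independent and uniform in $[0,m)$. Integrating over the constant and linear coefficients shows that Lemma \ref{lem:generic} applies to $\phi=P$ with $\Delta=0$. Fix $K$ so large that $P$ is $K$-generic with probability at least $1/2$.

By Lemma \ref{lem:fibre}, the event that $P$ is $K$-generic and $\ip P\bmod m$ is a prescribed word has probability
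\[
 \ll\prod_{j=0}^dH^{-j-1}=H^{-\tau_{d+1}}.
\]
Hence $\gg H^{\tau_{d+1}}$ different words arise from polynomials $P$ which take no integer value on $[H]$.

Each of these words is unchanged by a small perturbation of the values of $P$. For fixed $H$ and $h\in[H]$, we have
\[
 (N+h)^c-\sum_{j=0}^d\binom cjN^{c-j}h^j\longrightarrow0\qquad\text{as }N\to\infty.
\]
Every non-zero real linear combination of $N^c,\dots,N^{c-d}$ is equidistributed modulo $1$ \cite[Ch.~1, Thm.~3.5]{KN}. By Weyl's criterion, the vector $\big(\binom cjN^{c-j}\big)_{j=0}^d$ is therefore equidistributed modulo $m$. So each of our words occurs infinitely often.

Finally, $\lambda(c)\le\tau_{d+1}$ if and only if $c-d\le(d-1)/(d+1)$. Together with (i), this gives the last assertion of (ii).
\end{proof}

\subsection{Almost all exponents}

\begin{proof}[Proof of Theorem \ref{thm:B}(iii)]
Fix $d\ge1$ and a compact interval $I\subset(d,d+1)$; implied constants may depend on $I$. In view of (ii), it suffices to show that $p_c(H)\gg H^{\lambda(c)}(\log H)^{-2d-6}$ for almost all $c\in I$.

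Let $H$ be a large power of $2$, and put $L=\log H$, $K=L^2$ and $\ell=d+2$. Divide $I$ into intervals of length $\asymp1/L$. Let $I'$ be one of them, fix $c_0\in I'$, and define $X$ by
\begin{equation}\label{eq:X}
 X^{d+2-c_0}=H^{\tau_{d+2}}L^{-2d-6}.
\end{equation}
We have $\lambda(c)>\tau_{d+2}/2\ge d+2$ on $I$, so $X\ge H^{d+2}\ge H^3$ for large $H$. Also $\log X\asymp L$. Thus, for $c\in I'$,
\[
 X^c\asymp X^{c_0}\qquad\text{and}\qquad X\gg H^{\lambda(c)}L^{-2d-6}.
\]
Let $c$ be uniformly distributed in $I'$. For an integer $N\in[X,2X)$, put
\[
 \phi_N(h)=(N+h)^c,\qquad P_N(x)=\sum_{j=0}^{d+1}\binom cjN^{c-j}x^j.
\]
On $[H]$ we have $|\phi_N-P_N|\ll H^{d+2}X^{c-d-2}\ll H^{-\tau_{d+1}}L^{2d+6}$, which is at most $1/H$ for large $H$.

\smallskip
\emph{Step 1: $\phi_N$ is $K$-generic with probability $1-O(L^{-2})$.}
Let $h,h',k,k'$ be as in Lemma \ref{lem:generic}, with $(h,k)\ne(h',k')$. Put $a=N+h$, $b=N+h'$ and $\psi(c)=ka^c-k'b^c$. Then $\psi'(c)=kG(a)-k'G(b)$, where $G(x)=x^c\log x$. If $k\ne k'$, then
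\[
 |\psi'|\ge G(a)-H|G(a)-G(b)|\ge G(a)\big(1-O(H^2/X)\big)\gg H^3.
\]
If $k=k'$, then $|\psi'|\ge|k(h-h')|$. Moreover, $\psi''$ has at most one zero. The first derivative test gives $\int_{I'}e(\psi(c))\,dc\ll1/\min_{I'}|\psi'|$. So Lemma \ref{lem:generic} applies with $\Delta\ll L$, and the claim follows.

\smallskip
\emph{Step 2: for fixed $N$, the expected number of integers $N'\in[X,2X)$, $N'\ne N$, with $P_{N'}$ close to $P_N$ is $O(L^{-2})$.}
Put $r=|N'-N|$ and, for $0\le j\le d+1$,
\[
 \eps_j=C_0KH^{-j-1},\qquad\Lambda_j=rX^{c_0-j-1}.
\]
Note that $\eps_jX\ge1$. The difference of the $j$-th coefficients of $P_{N'}$ and $P_N$ is
\[
 \delta_j(c)=(j+1)\binom c{j+1}\int_N^{N'}x^{c-j-1}\,dx.
\]
The binomial coefficient is bounded away from zero on $I$. Hence $|\delta_j|\asymp\Lambda_j$ and $|\delta_j'|\asymp L\Lambda_j$ on $I'$. Closeness means that $\|\delta_j\|\le\eps_j$ for all $j\le d+1$.

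We claim that if $0\le s\le d$ and $\Lambda_s\gg1$, then
\begin{equation}\label{eq:ball}
 \mathbb P\big(\|\delta_j\|\le\eps_j\text{ for }0\le j\le s\big)\ll\eps_0\cdots\eps_s.
\end{equation}
Indeed, the condition with $j=s$ confines $c$ to $O(\Lambda_s)$ intervals of length $O(\eps_s/(L\Lambda_s))$. On a subinterval of $I'$ of length $O(\eps_j/(L\Lambda_j))$, the function $\delta_{j-1}$ varies by $O(\eps_jX)$. As $\eps_jX\ge1$, the next condition leaves $O(\eps_jX)$ subintervals of it, each of length $O(\eps_{j-1}/(L\Lambda_{j-1}))$. The total length at the end is
\[
 \ll\Lambda_s\cdot\prod_{j=1}^s(\eps_jX)\cdot\frac{\eps_0}{L\Lambda_0}=\frac{\eps_0\cdots\eps_s}{L},
\]
because $\Lambda_0=X^s\Lambda_s$. This proves \eqref{eq:ball}.

Since $|\delta_{d+1}|\ll X^{c_0-d-1}=o(1)$, closeness forces $|\delta_{d+1}|\le\eps_{d+1}$. Hence
\[
 r\ll R,\qquad\text{where }R=\eps_{d+1}X^{d+2-c_0}.
\]
Choose a constant $\eta>0$ such that $\Lambda_d<\eta$ implies $|\delta_d|<1/2$ on $I'$. By \eqref{eq:ball} with $s=d$, those $N'$ with $\Lambda_d\ge\eta$ contribute $O(R\,\eps_0\cdots\eps_d)$ to the expectation. If $\Lambda_d<\eta$, then closeness forces $|\delta_d|\le\eps_d$, so
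\[
 r\ll\eps_dX^{d+1-c_0}=\frac{\eps_dR}{\eps_{d+1}X}\le\eps_dR.
\]
Here $\Lambda_{d-1}=rX^{c_0-d}\ge1$, and \eqref{eq:ball} with $s=d-1$ shows that these $N'$ also contribute $O(R\,\eps_0\cdots\eps_d)$. By \eqref{eq:X},
\[
 R\,\eps_0\cdots\eps_d=X^{d+2-c_0}(C_0K)^{d+2}H^{-\tau_{d+2}}\ll L^{-2},
\]
as required.

\smallskip
\emph{Step 3: conclusion.}
Call $N$ \emph{good} if $\phi_N$ is $K$-generic and $P_N$ is close to no other $P_{N'}$. By Steps 1 and 2 and Markov's inequality, with probability $1-O(L^{-2})$ at least half of the integers in $[X,2X)$ are good. By Lemma \ref{lem:fibre}, a given word of length $H$ occurs at no more than $C_0$ good positions. In that event,
\[
 p_c(H)\gg X\gg H^{\lambda(c)}L^{-2d-6}.
\]
Summing over the intervals $I'$, we find that this bound fails on a subset of $I$ of measure $O(L^{-2})$. These measures are summable over $H=2^t$. By the Borel--Cantelli lemma, for almost every $c\in I$ the bound holds for all large powers of $2$. It extends to all large $H$ because $p_c$ is non-decreasing.
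\end{proof}

\section{Concluding remarks}\label{sec:end}

When $\lambda(c)>\tau_{d+1}$, Theorem \ref{thm:B} shows that for almost all $c$ most subwords occur only finitely often. The proof locates many of them at positions of size about $H^{\lambda(c)}$. To treat an individual $c$ in this range, one would need a deterministic substitute for Steps 1 and 2 above.

\begin{question}
Is $p_c(H)=H^{\kappa(c)+o(1)}$ for every non-integer $c>1$? In particular, does $\ip{n^{3/2}}\bmod2$ have complexity $H^{4+o(1)}$?
\end{question}

The proof of Theorem \ref{thm:omin} relies on o-minimality, whereas Theorem \ref{thm:A} needs only the size and the sign of one derivative of each $f_i$.

\begin{question}
Does Theorem \ref{thm:omin} remain true if the definable functions are replaced by the functions of an arbitrary Hardy field?
\end{question}

\end{document}
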